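\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\cP}{\mathcal P}
\newcommand{\uN}{\mathfrak u(N)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Landau Damping and Relaxation\\ in the Continuum 1+1 Gaudin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

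\begin{abstract}
When its marked points fill the real line, the 1+1 Gaudin model becomes the
collisionless kinetic equation $\p_tS+v\p_xS=[\rho,S]$, $\rho=\int S\,dv$, for a
$\uN$-valued distribution on a circle. We determine its long-time behaviour for data of
arbitrary size. For all H\"older continuous data that decrease rapidly in $v$, we prove a
necessary and sufficient condition for nonlinear Landau damping: the traces of the powers of
the logarithm of the initial monodromy matrix must be holomorphic in the upper half-plane.
For all analytic data with exponential decay, and for an open dense set of Schwartz data,
we also describe what happens when the condition fails. The density approaches, uniformly
in $x$, the density of a quasi-periodic solution of a 1+1 Gaudin model with finitely many sites.
\end{abstract}

\section{Introduction}

The classical Gaudin magnet \cite{Gaudin} consists of spins $S^1,\dots,S^n$ attached to
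distinct points $z_1,\dots,z_n$. In the 1+1 version \cite{ZM,LOZ,Zotov} each spin is a
periodic function of a space variable $x$. The first flows of the rational model in Zotov's
paper \cite{Zotov}, with his constant $k$ equal to $-1$, are
\[
\p_{t_a}S^a+\p_xS^a=-\sum_{c\ne a}\frac{[S^a,S^c]}{z_a-z_c},\qquad
\p_{t_a}S^b=\frac{[S^a,S^b]}{z_a-z_b}\quad(b\neq a).
\]
For $n=2$ they give the principal chiral model. In the combination
$\p_t=\sum_az_a\p_{t_a}$ the denominators cancel:
\begin{equation}\label{nsite}
\p_tS^a+z_a\p_xS^a=\Big[\sum_{c=1}^nS^c,\,S^a\Big],\qquad a=1,\dots,n.
\end{equation}
Real marked points are thus velocities. In the thermodynamic limit they fill the real
line, and \eqref{nsite} turns into the kinetic equation
\begin{equation}\label{kin}
\p_tS+v\,\p_xS=[\rho,S],\qquad \rho(t,x)=\int_\R S(t,x,v)\,dv .
\end{equation}
We take $S(t,x,v)\in\uN$ and $x\in\T=\R/2\pi\Z$.

For $\mathfrak{su}(2)$, equation \eqref{kin} describes spin transport in a dilute quantum
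gas with exchange interaction \cite{LL}. It is equation (11) of \cite{FGL} without the
external fields and the collisions. Landau damping for its linearization is known, see
\cite{RMW}. The nonlinear equation is time-reversible, and on a circle nothing can escape
to infinity. Relaxation can only come from phase mixing in $v$.

Two lines of earlier work bear on the question of what a large solution does. The first
concerns Vlasov equations on a torus. Mouhot and Villani \cite{MV} proved nonlinear Landau
damping for small analytic or Gevrey perturbations of homogeneous states that satisfy the
condition of Penrose \cite{Penrose}; see \cite{BMM} for sharper regularity assumptions.
Echoes obstruct such results in finite regularity \cite{Bed}, although Sobolev
perturbations can be treated in the Hamiltonian mean-field model \cite{FR}. Damped
solutions can also be constructed backwards from their final states \cite{CM}. These results
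do not decide whether a given large initial datum is damped, or what it becomes if it is not.

The second line concerns Gaudin mechanics. The substitution $S=e^{xH}s(t,v)e^{-xH}$ reduces
\eqref{kin} to $\p_ts=[\int s\,dv-vH,s]$, which for $\mathfrak{su}(2)$ is the time-dependent
BCS equation. Yuzbashyan and his collaborators \cite{Yuz} found, by formal and numerical
arguments, that at large times its order parameter is that of a magnet with finitely many
spins, selected by the spectral curve. This is the closest precedent for our second theorem.
The reduction keeps a single spatial harmonic, so it does not see the resonances between
harmonics that produce echoes.

\emph{Our aim} is to answer both large-data questions for the field equation \eqref{kin}.
The tool is the Lax matrix of \cite{Zotov} with the sum over poles replaced by an integral,
as in the Maxwell--Bloch equations with inhomogeneous broadening \cite{AKN}. The linear
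problem then contains the transport equation of the non-abelian Radon transform \cite{MZ}.
We renormalize its solution by a $g$-function and a triangular factorization, two ideas from
nonlinear steepest descent \cite{DZ}. Here the factorization is taken in the loop group, and
this handles all spatial harmonics at once. Limits are identified by the maximum principle,
so no local models at singular points are needed. Quasi-periodicity comes from characters
of a Riemann surface, as in Widom's work \cite{Widom}.

Section~\ref{s2} sets up the linear problem (Propositions~\ref{p:lax} and~\ref{p:comp}) and
controls boundary values at large times (Lemmas~\ref{l:inf} and~\ref{l:bd}).
Section~\ref{s3} proves the criterion for damping (Theorem~\ref{t:damp}) and shows that both
outcomes occur. Section~\ref{s4} proves relaxation to the $n$-site model
(Theorem~\ref{t:relax}). The classical facts that we use are stated in the Appendix.

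The results are as follows. Let $T(z)$, $\im z>0$, be the monodromy over $\T$ of
\[
\p_x\Psi=\Big(\int_\R\frac{S(0,x,v)}{z-v}\,dv\Big)\Psi .
\]
It is close to $1$ for large $z$, where the principal logarithm defines the conserved
quantities
\begin{equation}\label{Ir}
I_r(z)=\tr\big(\log T(z)\big)^r,\qquad r=1,\dots,N .
\end{equation}
With $\br$ the spatial mean of $\rho$, the alternatives are:
\[
\begin{array}{ll}
\underline{\text{at }t=0}&\underline{\text{as }t\to+\infty}\\[2mm]
\text{all }I_r\text{ extend holomorphically to }\im z>0\quad&
\rho\to\br,\ \text{ and }S\text{ scatters}\\[1mm]
\text{some }I_r\text{ does not}&\rho\not\to\br,\ \text{ and }\rho-(S^1+\dots+S^n)\to0
\end{array}
\]
Here $(S^a)$ is a real-analytic solution of \eqref{nsite}, quasi-periodic in $t$. The
criterion holds for all H\"older data that decrease rapidly in $v$. The convergence to an
$n$-site solution is proved for \emph{tame} data (Section~\ref{s41}). These include all
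analytic data with exponential decay and an open dense set of Schwartz data. Neither
statement requires smallness. We do not obtain rates of convergence, and we do not describe
undamped solutions whose data are not tame.

\section{Continuum Gaudin model}\label{s2}

\subsection{L-A pair and monodromy}

Let $\Hp$ be the upper half-plane and $\Hb=\Hp\cup\R\cup\{\infty\}$. A function on a subset
of $\Hb$ is \emph{regular} if it is continuous there and holomorphic in the interior.
Matrices carry the operator norm.

A datum $S_0:\T\times\R\to\uN$ is \emph{admissible} if, for some $\eta\in(0,1)$, each
function $v^jS_0$, $j\ge0$, is bounded and uniformly $\eta$-H\"older. All data below are
admissible. Put
\[
w(v)=\max_x\|S_0(x,v)\|,\qquad \br=\frac1{2\pi}\int_\T\int_\R S_0\,dv\,dx .
\]
The L-A pair is
\[
L(t,x,z)=\int_\R\frac{S(t,x,v)}{z-v}\,dv,\qquad
M=\rho-zL=-\int_\R\frac{vS(t,x,v)}{z-v}\,dv .
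\]
Values at real $z$ are limits from $\Hp$.

\begin{proposition}\label{p:lax}
Equation \eqref{kin} has a unique global solution with $S|_{t=0}=S_0$ and continuous
$\rho$. It has the form
\begin{equation}\label{U}
S(t,x,v)=U\,S_0(x-vt,v)\,U^{-1},\qquad(\p_t+v\p_x)U=\rho\,U,\qquad U|_{t=0}=1,
\end{equation}
with $U=U(t,x,v)$ unitary, and the mean of $\rho(t,\cdot)$ is $\br$. The problem
\[
\p_x\Psi=L\Psi,\qquad\p_t\Psi=M\Psi,\qquad\Psi(0,0,z)=1
\]
has an invertible solution, continuous on $\R^2\times\Hb$, holomorphic in $z\in\Hp$ and equal
to $1$ at $z=\infty$. With $\Psi_0(x,z)=\Psi(0,x,z)$ and $T(z)=\Psi_0(2\pi,z)$,
\begin{gather}
\Psi(t,x+2\pi,z)=\Psi(t,x,z)\,T(z),\label{floq}\\
\Psi(t,x,v)=U(t,x,v)\,\Psi_0(x-vt,v),\qquad v\in\R.\label{key}
\end{gather}
\end{proposition}

\begin{proof}
A continuous $\uN$-valued $\rho$ determines $U$ and $S$ by \eqref{U}, hence a new density
$\tilde\rho=\int S\,dv$. Since $U$ is unitary,
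\[
\|\tilde\rho_1(t)-\tilde\rho_2(t)\|_\infty\le
2\|w\|_{L^1}\Big|\int_0^t\|\rho_1(s)-\rho_2(s)\|_\infty\,ds\Big| .
\]
Picard iteration gives a unique global fixed point. Gronwall's inequality, applied to the
solution and its translates, shows that $\rho$ is $\eta$-H\"older in $x$. So $U$ is
$\eta$-H\"older in $(x,v)$ and $S(t)$ is admissible, locally uniformly in $t$. Integrating
\eqref{kin} in $x$ and $v$ shows that the mean of $\rho$ is constant.

By (A1), $L$ and $M$ are continuous on $\R\times\T\times\Hb$ and vanish at $z=\infty$. The
Cauchy transform of \eqref{kin} is the zero-curvature equation $\p_tL-\p_xM=[M,L]$, in the
sense of distributions. After mollification in $(t,x)$ the curvature tends to zero locally
uniformly. Hence parallel transport does not depend on the path, and $\Psi$ exists.
Periodicity of $L$ and $M$ gives \eqref{floq}. Finally $(\p_t+z\p_x)\Psi=\rho\Psi$, which
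for real $z$ gives \eqref{key}.
\end{proof}

Let $\mathcal B$ be the set of measurable $f:\R\to\uN$ with $\|f\|\le w$, with the weak
topology of $L^1$. It is compact and metrizable. Let $\mathcal X=C(\T,\mathcal B)$.
Convergence in $\mathcal X$ implies convergence, uniformly in $x$, of $\rho$, of $L(z)$ for
$z\in\Hp$, and hence of the transition matrices of $\p_x-L(z)$.

\begin{proposition}\label{p:comp}
The map $(t,x)\mapsto S(t,x,\cdot)\in\mathcal B$ is uniformly continuous on $\R\times\T$.
Every sequence $t_k\to+\infty$ has a subsequence along which $S(t_k+t)$ converges in
$\mathcal X$, locally uniformly in $t$, to a distributional solution of \eqref{kin}.
\end{proposition}

\begin{proof}
By \eqref{key}, $\|\p_xU\|\le\|L(t,x,v)\|+\|L(0,x-vt,v)\|$. The first term has
$L^2(dv)$-norm at most $C\|w\|_{L^2}$, because the Hilbert transform is bounded. The second
is at most $C/(1+|v|)$. So \eqref{U} gives
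\[
\|S(t,x,\cdot)-S(t,x',\cdot)\|_{L^1}\le C|x-x'|^\eta
\]
with $C$ independent of $t$. For $\chi\in L^\infty(\R)$ the moment
$\rho_\chi=\int\chi S\,dv$ is therefore uniformly H\"older in $x$. It satisfies
$\p_t\rho_\chi=-\p_x\rho_{v\chi}+[\rho,\rho_\chi]$, and all these moments are bounded.
Mollifying in $x$, we see that $\rho_\chi$ is uniformly continuous in $t$ as well. The second
assertion follows from the Arzel\`a--Ascoli theorem. The nonlinear term passes to the limit
because $\rho$ converges locally uniformly.
\end{proof}

\subsection{Spectral curve}

By (A1), uniformly in $\Hb$,
\begin{equation}\label{Tinf}
T(z)=1+2\pi\br/z+O(z^{-2}),\qquad z\to\infty .
\end{equation}
On the real axis $L+L^*=-2\pi iS$. The monodromy $T^u(v)$ of the skew-Hermitian part of
$L(0,x,v)$ is unitary, and
\begin{equation}\label{Tu}
T(v)=T^u(v)+O(w(v)).
\end{equation}
If $\lambda$ is an eigenvalue of $T^u(v)$, then $\det(\lambda-T(v))=O(w)$. So $\lambda$ lies
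within $O(w^{1/N})$ of an eigenvalue of $T(v)$.

Let $m$ be the largest number of distinct eigenvalues of $T(z)$, $z\in\Hp$. By continuity
the same bound holds on $\Hb$. Put
\[
\delta(z)=\det\big(\tr T(z)^{i+j}\big)_{i,j=0}^{m-1},\qquad\Delta=\delta^N,\qquad
Z=\{z\in\Hb:\delta(z)=0\}\cup\{\infty\}.
\]
If $T(z)$ has $m$ distinct eigenvalues $\mu_j$ with multiplicities $d_j$, then
$\delta=\prod_jd_j\prod_{i<j}(\mu_i-\mu_j)^2$. Otherwise $\delta=0$. Thus $\delta$ is regular
on $\Hb$ and not identically zero. The set $Z$ is closed, discrete in $\Hp$ and, by (A2), of
measure zero on $\R$.

Outside $Z$ the eigenvalues $\mu_j$ and their Riesz projections $P_j$ are locally regular.
If $d$ is the least distance between the $\mu_j$, then $|\delta|\le Cd^2$. Integrating the
resolvent over circles of radius $d/2$ gives $\|P_j\|\le Cd^{1-N}$. Hence
\begin{equation}\label{Pbound}
\|\Delta P_j\|\le C\quad\text{on }\Hb\setminus Z .
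\end{equation}

By a \emph{cell} we mean a disc with closure in $\Hp$, a half-disc
$\{z\in\Hp:|z-v_0|<R\}$ with $v_0\in\R$, or a set $\{z\in\Hp:|z|>R\}$, such that the closed
circular arc in its boundary misses $Z$. For any centre, almost every radius gives a cell.

\subsection{Boundary values at large times}

\begin{lemma}\label{l:inf}
Let $\Omega$ be a cell at $\infty$. Consider a family of invertible matrix functions $F$,
regular on $\overline\Omega\setminus\{\infty\}$. Suppose that each $F^{\pm1}$ grows at most
polynomially and that $\|F^{\pm1}\|\le1+C/|z|$ on $\p\Omega$, with one $C$ for the family.
Then the $F^{\pm1}$ are uniformly bounded in $\Omega$. As $y\to+\infty$, $F(iy)$ tends to a
unitary matrix $F(i\infty)$, uniformly over the family.
\end{lemma}

\begin{proof}
The functions $\log\|F^{\pm1}\|$ are subharmonic. By the Phragm\'en--Lindel\"of principle
they are at most $C'\re(-iz)^{-1/2}$ in $\Omega$. So for large $y$ we have
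$\|F^{\pm1}\|\le1+\ve$ on the disc $|z-iy|\le y/2$, where $\ve=O(y^{-1/2})$. For a unit
vector $e$, Parseval's identity gives
\[
\|F(iy)e\|^2+(y/2)^2\|F'(iy)e\|^2\le(1+\ve)^2 ,
\]
while $\|F(iy)e\|\ge(1+\ve)^{-1}$. Therefore $\|F'(iy)\|=O(y^{-5/4})$, which is integrable.
\end{proof}

The next lemma accounts for phase mixing. By \eqref{key}, the boundary value of $\Psi^*\Psi$
is known for all $t$, but it oscillates rapidly in $v$. The lemma replaces it by a
non-commutative average.

\begin{lemma}\label{l:bd}
Let $\Omega$ be a half-disc centred at $v_0\in\R$. Let $K,\cP_1,\dots,\cP_l$ be regular on
$\overline\Omega$, where $e^{2\pi K}=T$ and the $\cP_\alpha$ are complementary projections
commuting with $K$. Let $\theta_1,\dots,\theta_l$ be holomorphic near $\overline\Omega$ and
real on $\R$, with
\begin{equation}\label{nonres}
\theta_\alpha'(v_0)-\theta_\beta'(v_0)\notin\Z\qquad(\alpha\ne\beta).
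\end{equation}
Let $u_t$ be unitary matrices depending only on $t$, and put
\[
\Xi_t(x,z)=u_t\,\Psi(t,x,z)\,e^{-(x-zt)K}\sum_\alpha e^{it\theta_\alpha}\cP_\alpha .
\]
Assume that $\Xi_t^{\pm1}$ are bounded in $\Omega$, uniformly in $x$ and $t\ge0$. Then there
is a positive definite matrix $W$, with $W\cP_\alpha(v_0)=\cP_\alpha(v_0)^*W$, that has the
following property. If $t_k\to+\infty$ and $\Xi_{t_k}(x,\cdot)\to\Xi$ in $\Omega$, then
\[
\Xi(z)^*\,\Xi(z)\to W\qquad\text{as }z\to v_0 .
\]
The matrix $W$ depends neither on $x$ nor on the sequence.
\end{lemma}

\begin{proof}
For integers $n_\alpha$, replace $\theta_\alpha$ by $\theta_\alpha-n_\alpha z$ and $K$ by
$K+i\sum n_\alpha\cP_\alpha$. This multiplies $\Xi_t$ on the right by
$\sum e^{-in_\alpha x}\cP_\alpha$ and does not affect the assertion. After renumbering we may
thus assume that the numbers $\lambda_\alpha=\theta_\alpha'(v_0)$ satisfy
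$0\le\lambda_1<\dots<\lambda_l<1$.

Choose an invertible $G_0$ such that $D_\alpha=G_0^{-1}\cP_\alpha(v_0)G_0$ are the projections
onto consecutive blocks of coordinates. Put $G(z)=\sum\cP_\alpha(z)G_0D_\alpha$ and
$\Theta=\sum\theta_\alpha D_\alpha$. Then $\cP_\alpha G=GD_\alpha$, and $G$ is invertible on
$\overline\Omega$ after we shrink $\Omega$. By \eqref{floq} the matrix
\[
\Pi(y,v)=\Psi_0(y,v)\,e^{-yK(v)}
\]
is $2\pi$-periodic in $y$. It is $C^1$ in $y$ and continuous in $(y,v)$. By (A4) there is a
matrix function $b(\zeta)$, continuous and invertible for $|\zeta|\le1$ and holomorphic for
$|\zeta|<1$, such that
\begin{equation}\label{iwa}
\Pi(y,v_0)\,G_0\,b(e^{-iy})^{-1}\quad\text{is unitary for all }y\in\R .
\end{equation}
Multiplying $b$ on the left by a constant unitary matrix, we make $b(0)$ upper triangular.
Let $b_0$ be its block diagonal part. Define
\[
\zeta=e^{-i(x-zt)},\qquad B_t=e^{-it\Theta}\,b(\zeta)\,e^{it\Theta},\qquad
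Y_t=\Xi_t\,G\,B_t^{-1}.
\]

We have $|\zeta|=e^{-t\im z}$. Since $\im\theta_\alpha(z)/\im z\to\lambda_\alpha$ as
$z\to v_0$, we can shrink $\Omega$ so that, for some $c>0$,
\[
c\im z\le\im(\theta_\beta-\theta_\alpha)\le(1-c)\im z\qquad(\alpha<\beta).
\]
The $(\alpha,\beta)$ block of $B_t$ is
$b_{\alpha\beta}(\zeta)e^{it(\theta_\beta-\theta_\alpha)}$. For $\alpha<\beta$ it is
$O(e^{-ct\im z})$. For $\alpha>\beta$ the same is true, because
$b_{\alpha\beta}(\zeta)=O(|\zeta|)$. These estimates apply to $b^{-1}$ as well. Hence
$B_t^{\pm1}$ and $Y_t^{\pm1}$ are uniformly bounded for $t\ge0$, and $B_t\to b_0$ in $\Omega$.

On the diameter of $\Omega$, with $y=x-vt$, formula \eqref{key} gives
\begin{equation}\label{Y}
Y_t(x,v)=u_t\,U(t,x,v)\cdot\Pi(y,v)\,G(v)\,b(e^{-iy})^{-1}\cdot e^{it\Theta(v)} .
\end{equation}
The outer factors are unitary. By \eqref{iwa}, $\log\|Y_t(x,v)^{\pm1}\|\to0$ as $v\to v_0$,
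uniformly in $t$ and $x$. The subharmonic functions $\log\|Y_t^{\pm1}\|$ are uniformly
bounded, and the harmonic measure of $\Omega$ concentrates at $v_0$ as $z\to v_0$. Therefore
\begin{equation}\label{Yest}
\|Y_t(x,z)^{\pm1}\|\le1+\ve(z),\qquad\ve(z)\to0\ \text{ as }z\to v_0,
\end{equation}
with $\ve(z)$ independent of $t$ and $x$. The limit $Y=\Xi Gb_0^{-1}$ satisfies
\eqref{Yest} too, so $Y^*Y\to1$ at $v_0$. The lemma follows with
$W=(b_0G_0^{-1})^*(b_0G_0^{-1})$.
\end{proof}

\section{Landau damping}\label{s3}

\subsection{Logarithm of the monodromy}\label{s31}

In this subsection we assume that the functions \eqref{Ir} extend holomorphically to $\Hp$.

Newton's identities give a monic polynomial in $\kappa$, with coefficients holomorphic in
$\Hp$, whose roots for large $z$ are the eigenvalues of $\frac1{2\pi}\log T$. By the identity
theorem two of its properties persist throughout $\Hp$. It has at most $m$ distinct roots,
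and the numbers $e^{2\pi\kappa}$, taken over its roots, are the eigenvalues of $T$. So for
$z\in\Hp\setminus Z$ each $\mu_j$ equals $e^{2\pi\kappa_j}$ for exactly one root $\kappa_j$,
and this root depends continuously on $z$. Let $2\pi K(z)$ be the logarithm of $T(z)$ defined
by the functional calculus, with the branch that takes the value $2\pi\kappa_j$ at $\mu_j$.
It is holomorphic and single-valued on $\Hp\setminus Z$. It may be singular at $Z$.

Cover $\Hb$ by finitely many small cells, each taken with the part of its boundary that is
not on the closed arc. We choose them so small that, on the closure of each cell $\Omega$, one
branch of the logarithm is defined near all the spectra of $T$. This gives a regular
$K_0=\frac1{2\pi}\log T$ on $\overline\Omega$. Two branches differ by multiples of $2\pi i$,
and $\Omega\setminus Z$ is connected. Hence
\begin{equation}\label{Kloc}
K=K_0+i\sum_{p}pE_p,\qquad\|\Delta E_p\|\le C .
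\end{equation}
Here $p$ runs over a finite range of integers. The $E_p$ are complementary projections, some
possibly zero. They are sums of the $P_j$, so they commute with $K_0$ and are regular on
$\overline\Omega\setminus Z$. In the cell at $\infty$ we take the principal branch, and there
$K=K_0$. Define
\begin{equation}\label{Xi3}
\Xi_t(x,z)=e^{-t\br}\,\Psi(t,x,z)\,e^{-(x-zt)K(z)} .
\end{equation}

\begin{lemma}\label{l:conv}
We have $\|\Delta\,\Xi_t^{\pm1}\|\le C$ for all $t$, $x$ and $z\in\Hp\setminus Z$. As
$t\to+\infty$, the function $\Xi_t(x,\cdot)$ converges locally uniformly on $\Hp\setminus Z$
to a limit that does not depend on $x$.
\end{lemma}

\begin{proof}
\emph{Step 1: bounds.} By \eqref{Tinf}, $zK\to\br$ at $\infty$. So $\Xi_t$ is regular on the
closed cell at $\infty$, with $\Xi_t(x,\infty)=1$. Together with \eqref{Kloc} this shows that
$\Delta\Xi_t^{\pm1}\in H^\infty(\Hp)$ for fixed $t$ and $x$. On $\R\setminus Z$,
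\begin{equation}\label{Xi3bd}
\Xi_t(x,v)=e^{-t\br}\,U(t,x,v)\,\Pi(x-vt,v),\qquad\Pi(y,v)=\Psi_0(y,v)e^{-yK(v)} .
\end{equation}
Since $\Pi$ is periodic in $y$, \eqref{Kloc} gives $\|\Delta\Pi^{\pm1}\|\le C$. The first
assertion now follows from (A2). Also $\|\Pi^{\pm1}\|\le1+C/|v|$ for large $v$, so
Lemma~\ref{l:inf} applies to the family $\Xi_t(x,\cdot)$.

The family is normal on $\Hp\setminus Z$. Let $\Xi$ and $\tilde\Xi$ be the limits of
$\Xi_{t_k}(x,\cdot)$ and $\Xi_{\tilde t_k}(\tilde x,\cdot)$, where
$t_k,\tilde t_k\to+\infty$. We must show that $X=\tilde\Xi\,\Xi^{-1}$ equals $1$. By
Lemma~\ref{l:bd} with $l=1$ and $\theta_1=0$, we have $X^*X\to1$ at every point of
$\R\setminus Z$. By Lemma~\ref{l:inf}, $X$ is bounded in the cell at $\infty$ and
$X(iy)\to1$.

It is enough to show that $X$ is bounded in each of the other cells. Then $\|X\|\le1$ in
$\Hp$ by (A2), and $\|X^{-1}\|\le1$ by symmetry. So $X$ is holomorphic and unitary, hence
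constant, hence equal to~$1$.

\emph{Step 2: estimates along a flag.} Fix a bounded cell $\Omega$. Put
$\zeta=e^{-i(x-zt)}$ and $A_t=e^{-t\br}\Psi e^{-(x-zt)K_0}$, so that
$\Xi_t=A_t\sum_p\zeta^pE_p$. The matrices $A_t^{\pm1}$ are regular on $\overline\Omega$. By
\eqref{key} and periodicity they are uniformly bounded on $\overline\Omega\cap\R$. Let
$V_p(z)$ be the image of $\sum_{s\le p}E_s(z)$.

Let $f\in H^\infty(\Omega,\C^N)$ take values in $V_p$ outside $Z$. Then
\[
\zeta^pA_tf=\Xi_t\sum_{s\le p}\zeta^{p-s}E_sf .
\]
The left side belongs to $H^\infty$, and is at most $C\|f\|_\infty$ on the real part of
$\p\Omega$. For $t\ge0$ the right side is at most $C\|f\|_\infty$ on the arc, which misses
$Z$. So this bound holds throughout $\Omega$, with $C$ independent of $t$ and $x$. Inside
$\Omega$ we have $\zeta\to0$, and we obtain the first of the inequalities
\begin{equation}\label{flag}
\|\tilde\Xi E_pf\|\le C\|f\|_\infty,\qquad\|gE_p\Xi^{-1}\|\le C\|g\|_\infty
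\qquad\text{on }\Omega\setminus Z .
\end{equation}
The second holds for bounded holomorphic rows $g$ that annihilate $V_{p-1}$. It follows in
the same way from $\zeta^{-p}gA_t^{-1}=\sum_{s\ge p}\zeta^{s-p}gE_s\Xi_t^{-1}$.

\emph{Step 3: removal of the singularities.} Let $r_p=\dim V_p$. Take a column of
$\bigwedge^{r_p}(\Delta\sum_{s\le p}E_s)$ that is not identically zero, and divide it by the
greatest common inner divisor of its entries. We get
$\xi_p\in H^\infty(\Omega,\bigwedge^{r_p}\C^N)$ whose entries have no common inner divisor.
In particular $\xi_p$ has no zeros, and it spans $\bigwedge^{r_p}V_p$ outside $Z$. If $r_p=0$,
put $\xi_p=1$.

Fix $z_1\in\Omega\setminus Z$. Choose an orthonormal basis $e_1,\dots,e_N$ such that
$e_1,\dots,e_{r_p}$ span $V_p(z_1)$ for each $p$. Then at $z_1$
\begin{equation}\label{Xsum}
X=\sum_p\ \sum_{r_{p-1}<j\le r_p}(\tilde\Xi E_pe_j)\,(e_j^*E_p\Xi^{-1}).
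\end{equation}
Let $r_{p-1}<j\le r_p$. Contract $\xi_p(z)$ with all $e_i^*$, $i\le r_p$, $i\ne j$. After
division by a constant of modulus $\|\xi_p(z_1)\|$ we obtain a $V_p$-valued function $f$ with
\[
f(z_1)=e_j,\qquad\|f\|_\infty\le C/\|\xi_p(z_1)\| .
\]
Similarly, the linear form $e\mapsto\xi_{p-1}(z)\wedge e\wedge\bigwedge_{i>r_{p-1},\,i\ne j}e_i$
gives a row $g$ annihilating $V_{p-1}$ with
\[
g(z_1)=e_j^*,\qquad\|g\|_\infty\le C/\|\xi_{p-1}(z_1)\| .
\]
The constants do not depend on $z_1$. The $\xi_p$ are bounded, so \eqref{flag} and
\eqref{Xsum} yield
\[
\|X\|\prod_p\|\xi_p\|\le C\quad\text{on }\Omega\setminus Z,
\]
where the product is over the finitely many indices that have occurred. Thus
$\varphi X\in H^\infty(\Omega)$ whenever $\varphi$ is a product of one entry from each
$\xi_p$. These products have no common inner divisor. The boundary values of $X$ are bounded
on the arc, and unitary almost everywhere on the real part of $\p\Omega$. By (A3), $X$ is
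bounded in $\Omega$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{t:damp}
For every admissible datum the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\rho(t,\cdot)\to\br$ uniformly on $\T$ as $t\to+\infty$;
\item[\rm(ii)] $e^{-t\br}S(t,y+vt,v)e^{t\br}$ converges in $L^1(\T\times\R)$ as
$t\to+\infty$;
\item[\rm(iii)] the functions $\tr(\log T(z))^r$, $r=1,\dots,N$, extend holomorphically
to $\Hp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). By the Riemann--Lebesgue lemma every nonzero Fourier mode of
$\rho(t,\cdot)$ tends to zero. The functions $\rho(t,\cdot)$ are equicontinuous by
Proposition~\ref{p:comp}, and their mean is $\br$.

(i)$\Rightarrow$(iii). Let $S^\infty$ be a limit from Proposition~\ref{p:comp}. It solves
$(\p_t+v\p_x)S^\infty=[\br,S^\infty]$, so its nonzero Fourier modes in $x$ tend weakly to zero
as $t\to+\infty$. Each $S^\infty(t)$ lies in the $\omega$-limit set of $S$, which is compact in
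$\mathcal X$. Hence this set contains an element $s(v)$ independent of $x$. The monodromy of
$s$ is $e^{2\pi\ell(z)}$, where
\begin{equation}\label{ell}
\ell(z)=\int_\R\frac{s(v)}{z-v}\,dv .
\end{equation}
The characteristic polynomial of the monodromy is conserved, by \eqref{floq}, and it is
continuous on $\mathcal X$. So $e^{2\pi\ell}$ and $T$ have the same eigenvalues. For large
$\im z$ the matrix $\ell$ is small, and therefore $I_r=\tr(2\pi\ell)^r$. The right side is
holomorphic in $\Hp$.

(iii)$\Rightarrow$(ii). Put $\hat U_t(y,v)=e^{-t\br}U(t,y+vt,v)$. The function in (ii) is
$\hat U_tS_0\hat U_t^{-1}$. It suffices to show that the unitary matrices $\hat U_t$ satisfy
the Cauchy criterion in $L^2_{\rm loc}(\T\times\R)$.

Fix $\ve\in(0,1)$ and $v_0\in\R\setminus Z$. Apply the proof of Lemma~\ref{l:bd} to
\eqref{Xi3}, with $l=1$, $G=1$ and $\Theta=0$. By Lemma~\ref{l:conv} the uniformly bounded
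functions $Y_t(x,\cdot)=\Xi_t\,b(\zeta)^{-1}$ converge in a half-disc around $v_0$ to a limit
$Y$ independent of $x$. By (A2) their boundary values converge weakly. On every sufficiently
short interval $J$ centred at $v_0$, \eqref{Yest} gives
$\|Y_t^{\pm1}\|,\|Y^{\pm1}\|\le1+\ve$. In the Hilbert--Schmidt norm, for each $x$,
\[
\limsup_{t\to+\infty}\int_J\|Y_t-Y\|_2^2\,dv
=\limsup_{t\to+\infty}\int_J\big(\|Y_t\|_2^2-\|Y\|_2^2\big)dv\le C_N\,\ve|J| ,
\]
where $C_N$ depends only on $N$. By \eqref{Y},
\[
\hat U_t(y,v)=Y_t(y+vt,v)\cdot b(e^{-iy})\,\Pi(y,v)^{-1}.
\]
The second factor does not depend on $t$ and has norm at most $1+\ve$ on $\T\times J$. We
integrate the previous estimate over $x$, using Fatou's lemma, and substitute $x=y+vt$.
Since $Y$ does not depend on $x$, we get, with a larger $C_N$,
\[
\limsup_{t,t'\to+\infty}\int_J\int_\T\|\hat U_t-\hat U_{t'}\|_2^2\,dy\,dv\le C_N\,\ve|J| .
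\]
By Vitali's covering theorem, any bounded interval is filled up to measure $\ve$ by finitely
many disjoint intervals $J$ of this kind. Since $\ve$ is arbitrary, (ii) follows.
\end{proof}

\begin{remark}
The function $-S(-t,-x,v)$ also solves \eqref{kin}, and its monodromy is $T^{-1}$. So a
solution is damped in the future if and only if it is damped in the past.
\end{remark}

\subsection{Homogeneous states and the spin helix}

\textbf{Homogeneous states.} Let $s(v)$ be admissible, with Cauchy transform \eqref{ell}.
Suppose that for no $z\in\Hb$ do two eigenvalues of $\ell(z)$ differ by a nonzero element of
$i\Z$. For diagonal $s$ this is the Penrose condition for the linearization of \eqref{kin}.
It says that the exponential map is a local isomorphism at each point of the compact set
$2\pi\ell(\Hb)$. By the implicit function theorem, every monodromy that is uniformly close to
$e^{2\pi\ell}$ has a regular logarithm vanishing at $\infty$, and so satisfies (iii).

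By (A1) this covers all admissible data with $\|(1+v^2)(S_0-s)\|_{C^\eta}$ small. Thus
Penrose stability implies nonlinear damping in H\"older regularity. It also covers
$S_0=s(v)+f(jx,v)$ for all large integers $j$, where $f$ is admissible, has zero mean in $x$,
and is of any size. Indeed, the contribution of $f$ to $L$ is bounded and has a primitive in $x$ of
size $O(1/j)$, uniformly in $z$. So $T\to e^{2\pi\ell}$ uniformly as $j\to\infty$.

\medskip\noindent
\textbf{Spin helix.} Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, let $A>0$, and
\[
S_0=\tfrac i2A\,e^{-v^2}(\sigma_1\cos x-\sigma_2\sin x).
\]
Put
\[
a(z)=A\int_\R\frac{e^{-v^2}dv}{z-v}=-iA\sqrt\pi\int_0^\infty e^{izs-s^2/4}\,ds .
\]
Then $\Psi_0=e^{ix\sigma_3/2}e^{ix(a\sigma_1-\sigma_3)/2}$, and hence
\[
\tr T=-2\cos\big(\pi\sqrt{1+a^2}\big),\qquad I_1=0,\qquad
I_2=-2\pi^2\big(\sqrt{1+a^2}-1\big)^2 .
\]
In $\Hp$ we have $|a|<\pi A$. On the imaginary axis $ia$ decreases from $\pi A$ to $0$, with
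nonzero derivative. So $1+a^2$ has no zeros if $A\le1/\pi$, and has a simple zero otherwise.
The helix is therefore damped exactly when $A\le1/\pi$.

For any $\mathfrak{su}(2)$-valued datum, (iii) implies that
$\tr T+2=4\cosh^2\sqrt{I_2/8}$ is the square of a holomorphic function. For the helix with
$A>1/\pi$, the function $\tr T+2$ has a simple zero, which persists under perturbations by
Rouch\'e's theorem. So no $\mathfrak{su}(2)$-valued datum near such a helix is damped, whether
or not it has helical symmetry.

\section{Relaxation to the $n$-site model}\label{s4}

\subsection{Tame data}\label{s41}

We call an admissible datum \emph{tame} if $Z$ is finite, $T(z)$ is diagonalizable for
$z\notin Z$, and
\begin{equation}\label{tame}
|\delta(z)|\ge c\,\operatorname{dist}(z,Z)^\nu\quad\text{on }\Hb
\end{equation}
for some $c,\nu>0$, in the spherical metric. The spectral curve may be reducible or singular,
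and it may have real branch points.

\begin{proposition}\label{p:tame}
{\rm(1)} Let $S_0$ be admissible, with $w(v)\le Ce^{-c|v|}$. Suppose that $S_0$ extends to a
function continuous on $\T\times\mathcal N$ and holomorphic in $v$, where $\mathcal N$ is a
complex neighbourhood of $\R$. Then $S_0$ is tame.

{\rm(2)} Tame data contain an open dense subset of the Schwartz space of $\uN$-valued
functions on $\T\times\R$.
\end{proposition}

\begin{proof}
(1) By (A1), $L(0,x,z)$ continues analytically across $\R$. So the zeros of $\delta$ in
$\Hp\cup\R$ are isolated and of finite order.

To treat $\infty$, define $\delta_-$ in the lower half-plane by the same formulas as $\delta$,
with the same $m$. The jump $f=\delta-\delta_-$ on $\R$ is uniformly H\"older and is $O(w)$.
So every $v^jf$ is bounded and uniformly H\"older. By Liouville's theorem,
\[
\delta(z)=\delta(\infty)-\frac1{2\pi i}\int_\R\frac{f(v)}{z-v}\,dv .
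\]
The Fourier transform of $f$ is analytic in a strip. If $\delta(\infty)$ and all moments of
$f$ were zero, we would have $\delta\equiv0$. Hence (A1) gives $\delta\sim c'z^{-j}$ for some
$j\ge0$ and $c'\ne0$, uniformly in $\Hb$. Thus $Z$ is finite and \eqref{tame} holds.

The matrix $\prod_{j=1}^m(T-\mu_j)$ is bounded and holomorphic in $\Hp$. By \eqref{Tu} and
the observation after it, its boundary values are
$\prod_j(T^u-\mu_j)+O(w)=O(w^{1/N})$. They decay exponentially, so the matrix vanishes by
(A2). Therefore $T$ is diagonalizable outside $Z$.

(2) Consider the data for which $\br$ and all $T(v)$, $v\in\R$, have simple spectrum. They
are tame by \eqref{Tinf}. They form an open set, because \eqref{Tinf} is locally uniform in
the datum.

For density we may assume that $\br$ has simple spectrum. Then so has $T(v)$ for $|v|\ge R$,
with one $R$ for all nearby data. For fixed real $v$, the real-linear map
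$S_0\mapsto L(0,\cdot,v)$ is onto $C^\infty(\T,\mathfrak{gl}(N,\C))$. Indeed, the Cauchy
transform of a real Schwartz function can take any complex value at $v$. So
$S_0\mapsto T(v)$ has surjective differential. By compactness there is a finite-dimensional
family of perturbations, with a small parameter $\lambda\in\R^d$, such that
$(v,\lambda)\mapsto T(v)$ is a submersion for $|v|\le R$. Matrices with a multiple eigenvalue
form a finite union of manifolds of real codimension at least $2$. Their preimage has
dimension at most $d-1$, so it projects to a null set of parameters.
\end{proof}

\subsection{Frequencies}

From now on $S_0$ is tame. The spectral curve
\[
\Sigma=\{(z,\mu):z\in\Hp\setminus Z,\ \det(\mu-T(z))=0\}
\]
is an unramified $m$-sheeted cover of $\Hp\setminus Z$, possibly disconnected. It has a border
over $\R\setminus Z$. By \eqref{Tinf} the continuous function $\frac v{2\pi}\log|\mu|$ is
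bounded on the border. Perron's method gives a bounded harmonic function $h$ on $\Sigma$ with
these boundary values; barriers exist because each border point has a half-disc
neighbourhood.

Over a fixed disc in $\Hp\setminus Z$, let $h_j$ be the restriction of $h$ to the $j$-th
sheet. Choose holomorphic functions with
\[
e^{2\pi\kappa_j}=\mu_j,\qquad\re q_j=h_j,\qquad i\theta_j=q_j-z\kappa_j .
\]
They continue along every path in $\Hp\setminus Z$. On the border $\im\theta_j=0$, so each
continuation of $\theta_j$ extends across $\R\setminus Z$ by reflection.

Call sheets $j$ and $j'$ \emph{resonant} if $\theta_j'-\theta_{j'}'$ is identically an integer
$p$. This is an equivalence relation. It does not depend on the choices and is preserved by
continuation. For resonant sheets $\theta_j-\theta_{j'}=pz+c$, and continuation to the
border shows that $c$ is real. Shifting the $\kappa_j$ by elements of $i\Z$ and the $q_j$ by
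elements of $i\R$, we arrange that
\begin{equation}\label{adapt}
\theta_j=\theta_{j'}\quad\text{for resonant sheets.}
\end{equation}
For a class $\alpha$ of resonant sheets, let $\theta_\alpha$ be this common function and
$\cP_\alpha=\sum_{j\in\alpha}P_j$.

A \emph{branch} will mean a continuation of the whole system $(\kappa_j,q_j)_{j=1}^m$. Two
branches over the same disc differ on the $j$-th sheet by
\begin{equation}\label{branch}
\kappa_j\mapsto\kappa_j+in_j,\qquad q_j\mapsto q_j+ic_j,\qquad n_j\in\Z,\quad c_j\in\R .
\end{equation}
By \eqref{adapt}, the pair $(n_j,c_j)$ depends only on the class of $j$. Since
$\pi_1(\Hp\setminus Z)$ is finitely generated, all the periods $c_j$ lie in a finitely
generated group $\Gamma_0\subset\R$. On the universal cover of $\Hp\setminus Z$ put
\begin{equation}\label{Xi4}
K=\sum_j\kappa_jP_j,\qquad Q=\sum_jq_jP_j,\qquad\Xi_t(x,z)=\Psi(t,x,z)\,e^{tQ-xK}.
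\end{equation}
Since $T$ is diagonalizable, $e^{2\pi K}=T$, and $\Xi_t$ has the form considered in
Lemma~\ref{l:bd}, with $u_t=1$. We fix one branch near each interval of $\R\setminus Z$ and
one near $\infty$.

\begin{lemma}\label{l:apriori}
For all $t$, $x$ and all branches,
\begin{equation}\label{apriori}
\|\Delta\,\Xi_tP_j\|+\|\Delta\,P_j\Xi_t^{-1}\|\le C .
\end{equation}
Moreover $\Xi_t(x,iy)\to g(t)\,g_1(x)$ as $y\to+\infty$, uniformly in $t$ and $x$. Here
$g_1(x)$ is unitary and $g$ is a continuous unitary one-parameter group.
\end{lemma}

\begin{proof}
The quantity $\|\Xi_tP_j\|=e^{th_j}|\mu_j|^{-x/2\pi}\|\Psi P_j\|$ is single-valued on $\Sigma$.
So $\max_j\log\|\Delta\Xi_tP_j\|$ is subharmonic on $\Hp\setminus Z$. By \eqref{Pbound} it is
bounded above for fixed $t$ and $x$. On the border, \eqref{key} gives
\[
\|\Xi_tP_j\|=|\mu_j|^{-y/2\pi}\,\|\Psi_0(y,v)P_j\|,\qquad y=x-vt .
\]
This is periodic in $y$, hence at most $C/|\Delta|$. The maximum principle, with the finite
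exceptional set $Z$, bounds the first term of \eqref{apriori}. The second is treated in the
same way.

For large real $v$, take $y\in[0,2\pi)$ congruent to $x-vt$. Then
\[
\Xi_t=U\,\Psi_0(y,v)\sum_ja_jP_j,\qquad|a_j|=|\mu_j|^{-y/2\pi}=1+O(1/|v|),
\]
and $\Psi_0(y,v)=1+O(1/|v|)$. By \eqref{tame} the least gap $d$ between the $\mu_j$ is bounded
below by a power of $1/|v|$, whereas $w$ decays faster than every power. By \eqref{Tu}, the
resolvent of $T^u$ is $O(1/d)$ on the circles $|\lambda-\mu_j|=d/2$. Comparing the resolvents
of $T$ and $T^u$ there, we find that the $P_j$ differ by $O(w/d)$ from complementary
orthogonal projections. (For $m=1$ there is nothing to check.) Hence
$\|\Xi_t^{\pm1}\|\le1+C/|v|$.

By \eqref{apriori} and \eqref{tame}, $\Xi_t^{\pm1}$ grow at most polynomially, so
Lemma~\ref{l:inf} applies. Since $\Psi\to1$ at $\infty$, the cases $x=0$ and $t=0$ show that
$g(t)=\lim e^{tQ(iy)}$ and $g_1(x)=\lim e^{-xK(iy)}$ exist and are unitary. The group $g$ is
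continuous as a uniform limit of the continuous functions $t\mapsto\Xi_t(0,iy)$.
\end{proof}

Over a small punctured disc around $z_0\in Z\cap\Hp$, the curve $\Sigma$ is a union of
punctured discs. On each of them $h$ is bounded, so every branch of $q$ is single-valued
there and extends holomorphically to the puncture. Let $\Gamma\subset\R$ be the group generated
by $\Gamma_0$, by the values of $\im q$ at these punctures, and by the frequencies of $g(t)$.
It is finitely generated. Choose a basis $\omega=(\omega_1,\dots,\omega_D)$ of $\Gamma$ over
$\Z$. Every half-orbit of the flow $t\mapsto\omega t\in\T^D$ is dense.

\begin{lemma}\label{l:uniq}
If $t_k\to+\infty$ and $\omega t_k$ converges in $\T^D$, then $\Xi_{t_k}(x,\cdot)$ converges
locally uniformly for every $x$ and every branch, and $S(t_k)$ converges in $\mathcal X$.
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{apriori} the family is normal on the universal cover. Let $\Xi$ and
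$\tilde\Xi$ be the limits of two subsequences, and put $X=\tilde\Xi\,\Xi^{-1}$. A change of
branch multiplies $\Xi_t$ on the right by $\sum_je^{i(c_jt-n_jx)}P_j$. This factor has the
same limit along both subsequences. So $X$ is single-valued on $\Hp\setminus Z$, and
$\Delta^2X$ is bounded.

\emph{Interior points of $Z$.} Let $z_0\in Z\cap\Hp$. Choose one branch $\hat q$ of $q$ on
each punctured disc above $z_0$. Then $\hat Q=\sum\hat q_jP_j$ and $\Phi_t=\Psi e^{t\hat Q}$
are single-valued and meromorphic near $z_0$. Locally
$\Phi_t=\Xi_t\sum_je^{ic_jt+x\kappa_j}P_j$ with $c_j\in\Gamma_0$. So $\Phi_t$ converges along
the two subsequences, to $\Phi$ and $\tilde\Phi$, and $X=\tilde\Phi\,\Phi^{-1}$. The functions
$\Delta\Phi_t^{\pm1}$ are uniformly bounded. Hence $\Phi_t^{\pm1}$ have poles of bounded order,
and their Laurent coefficients converge.

Let $\mathcal O$ be the ring of holomorphic germs at $z_0$ and $\Lambda=\mathcal O^N$. Since
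$\Psi$ is holomorphic and invertible,
\[
\Phi_t^{-1}\Lambda=e^{-t\hat Q}\Lambda .
\]
The matrix $\hat Q$ is a root of the monic polynomial $\prod_j(\lambda-\hat q_j)$, whose
coefficients lie in $\mathcal O$. So the lattice $\Lambda_+=\sum_{j=0}^{m-1}\hat Q^j\Lambda$ is
invariant under $\hat Q$ and $e^{t\hat Q}$. The same holds for
$\Lambda_-=(z-z_0)^p\Lambda_+$, and we take $p$ so large that $\Lambda_-\subset\Lambda$. On the
finite-dimensional space $\Lambda_+/\Lambda_-$, the eigenvalues of $\hat Q$ are among the
values of $\hat q$ at the punctures. The Pl\"ucker vector of the subspace
$e^{-t\hat Q}\Lambda/\Lambda_-$ is therefore a finite sum
\[
\sum_{s,\lambda}t^se^{-t\lambda}\xi_{s,\lambda},\qquad\im\lambda\in\Gamma,
\]
where $\xi_{s,\lambda}\ne0$ lies in the generalized $\lambda$-eigenspace of the induced action
of $\hat Q$. The dominant terms are those with the least $\re\lambda$ and, among these, the
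largest $s$. Their vectors are linearly independent, and their phases converge along $t_k$.
Hence the subspaces converge, along the whole sequence $t_k$, to some
$\Lambda_\infty/\Lambda_-$.

Convergence of the Laurent coefficients of $\Phi_t^{-1}$ gives
$\Phi^{-1}\Lambda\subset\Lambda_\infty$. Convergence of those of $\Phi_t$ gives
$\Phi\Lambda_\infty\subset\Lambda$. So $\Phi^{-1}\Lambda=\Lambda_\infty$, and likewise for
$\tilde\Phi$. Thus $X\Lambda=\Lambda$, which means that $X^{\pm1}$ are holomorphic at $z_0$.

\emph{The real axis.} For distinct classes, $\theta_\alpha'-\theta_\beta'$ is real-analytic
and not identically an integer. So \eqref{nonres} holds outside a countable subset of
$\R\setminus Z$. By Lemma~\ref{l:bd}, the boundary values of $X$ are unitary almost everywhere.
By \eqref{tame}, $X^{\pm1}$ become bounded after multiplication by an outer function of the
form $(z+i)^{-p'}\prod_{v\in Z\cap\R}(z-v)^p$. Now (A3) gives $\|X^{\pm1}\|\le1$, so $X$ is a
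constant unitary matrix.

\emph{Infinity.} The sequence $g(t_k)$ converges. By the uniformity in
Lemma~\ref{l:apriori}, $\Xi(iy)$ and $\tilde\Xi(iy)$ have the same limit as $y\to+\infty$.
Hence $X=1$.

Finally, let $L^\infty$ be the Lax matrix of any limit point of $S(t_k)$ in $\mathcal X$. The
transition matrices converge, so the limit $\Xi(x,z)$ satisfies
$\p_x\Xi=L^\infty\Xi-\Xi K$. This determines $L^\infty$, and hence the limit point. By
Proposition~\ref{p:comp} the sequence $S(t_k)$ converges.
\end{proof}

By interlacing two sequences we see that the limit of $S(t_k)$ depends only on
$\varphi=\lim\omega t_k$. Denote it by $\mathcal S(\varphi)$. A diagonal argument shows that
$\mathcal S:\T^D\to\mathcal X$ is continuous. Since $\T^D$ is compact,
\begin{equation}\label{qp}
\operatorname{dist}_{\mathcal X}\big(S(t),\mathcal S(\omega t)\big)\to0,\qquad t\to+\infty .
\end{equation}
Take $t_k\to+\infty$ with $\omega t_k\to0$, and put
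\[
S^\infty(t)=\mathcal S(\omega t)=\lim S(t_k+t),\qquad\Xi(t,x,z)=\lim\Xi_{t_k+t}(x,z).
\]
By Proposition~\ref{p:comp}, $S^\infty$ solves \eqref{kin}. If $L^\infty$, $M^\infty$ is its
L-A pair, then
\begin{equation}\label{lin}
\p_x\Xi=L^\infty\Xi-\Xi K,\qquad\p_t\Xi=M^\infty\Xi+\Xi Q .
\end{equation}

\subsection{Reduction to finitely many sites}

\begin{lemma}\label{l:rank}
There are finitely many linearly independent real functions $f_1,\dots,f_n\in L^1(\R)$ and
real-analytic $\uN$-valued functions $A_1,\dots,A_n$ on $\R\times\T$ such that
\begin{equation}\label{rank}
S^\infty(t,x,v)=\sum_{j=1}^nf_j(v)\,A_j(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{l:bd} gives, for almost every $v$, a positive definite matrix $W(v)$ independent of
$(t,x)$. For each $(t,x)$, the boundary values satisfy almost everywhere
\begin{equation}\label{W}
\Xi^*\Xi=W,\qquad W\cP_\alpha=\cP_\alpha^*W .
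\end{equation}
Let $\mathcal V$ be the real vector space of holomorphic matrix functions $F$ on
$\Hp\setminus Z$ such that $\Delta^2F$ is bounded and $WF$ is Hermitian almost everywhere on
$\R$.

This space is finite-dimensional. Indeed, for $F\in\mathcal V$ the boundary value $F(v)$ is
similar to a Hermitian matrix. So $\tr F(v)^2$ is real, and it vanishes only if $F(v)=0$. By
reflection and \eqref{tame}, $\tr F^2$ is a rational function of degree at most $d_0$, where
$d_0$ does not depend on $F$. If $F$ vanishes to order greater than $d_0$ at a fixed point
$z_*\in\Hp\setminus Z$, then $\tr F^2\equiv0$, and so $F=0$. Thus finitely many Taylor
coefficients at $z_*$ determine $F$.

For a matrix $B$ put
\[
F_B(t,x,z)=\sum_\alpha\cP_\alpha\,\Xi^{-1}B\,\Xi\,\cP_\alpha .
\]
By \eqref{branch}, a change of branch multiplies $\Xi$ on the right by a linear combination of
the $\cP_\alpha$. Hence $F_B$ is single-valued. By \eqref{apriori} and \eqref{W},
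$F_B(t,x,\cdot)\in\mathcal V$ when $B$ is Hermitian.

We now express $S^\infty$ through the $F_B$. By \eqref{lin},
\[
\p_x(\Xi^*\Xi)=\Xi^*\big(L^\infty+L^{\infty*}\big)\Xi-K^*\,\Xi^*\Xi-\Xi^*\Xi\,K .
\]
The matrix $L^\infty+L^{\infty*}$ is the Poisson integral of $-2\pi iS^\infty$. Integrate in
$x$ and let $\im z\to0$. Dominated convergence and \eqref{W} give
$-2\pi i\,\Xi^*S^\infty\Xi=K^*W+WK$ for almost all $(x,v)$. Equivalently,
$-2\pi iS^\infty=\Xi K\Xi^{-1}+(\Xi K\Xi^{-1})^*$. Since $K$ commutes with the $\cP_\alpha$,
for Hermitian $B$ we obtain
\begin{equation}\label{SF}
-\pi i\,\tr\big(B\,S^\infty(t,x,v)\big)=\re\tr\big(F_B(t,x,v)K(v)\big).
\end{equation}
Both sides are continuous in $x$ as distributions on $\R\setminus Z$. So \eqref{SF} holds for
every $(t,x)$ and almost every $v$. The real coordinates of all the $S^\infty(t,x,\cdot)$
therefore span a finite-dimensional subspace of $L^1(\R)$. A basis of it gives \eqref{rank}.

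It remains to prove analyticity. Let $\mathbf F(t,x)\in\mathcal V^{N^2}$ be the collection of
the $F_B$ for a basis of Hermitian matrices. By \eqref{SF}, the $A_j$, $L^\infty(z)$ and
$M^\infty(z)$ are real-linear functions of $\mathbf F$ on the span of its values. By
\eqref{lin}, at each $z$,
\[
\p_xF_B=F_{[B,L^\infty(z)]}+[K,F_B],\qquad\p_tF_B=F_{[B,M^\infty(z)]}-[Q,F_B].
\]
Take Taylor coefficients at $z_*$. We see that $\mathbf F$ is $C^1$ and solves an autonomous
polynomial system of ordinary differential equations in $x$, and another one in $t$. The local
flows of these systems are real-analytic, and hence so are $\mathbf F$ and the $A_j$.
\end{proof}

\begin{theorem}\label{t:relax}
Let $S_0$ be tame. Then \eqref{kin} has a solution $S^\infty$ of the form \eqref{rank},
real-analytic in $(t,x)$ and quasi-periodic in $t$, such that
\[
\lim_{t\to+\infty}\ \sup_x\Big\|\int_\R\chi(v)\,(S-S^\infty)(t,x,v)\,dv\Big\|=0
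\qquad\text{for every }\chi\in L^\infty(\R).
\]
Moreover, there are distinct real points $z_1,\dots,z_n$ and a $\uN$-valued solution
$S^1,\dots,S^n$ of the $n$-site {\rm1+1} Gaudin model \eqref{nsite} on $\R\times\T$,
real-analytic and quasi-periodic in $t$, such that
\[
\lim_{t\to+\infty}\ \sup_x\Big\|\rho(t,x)-\sum_{a=1}^nS^a(t,x)\Big\|=0 .
\]
The sum $\sum_aS^a$ is constant if and only if condition {\rm(iii)} of
Theorem~{\rm\ref{t:damp}} holds.
\end{theorem}

\begin{proof}
The first assertion is \eqref{qp} together with Lemma~\ref{l:rank}. Each $A_j$ equals
$\int\chi_jS^\infty dv$ for a suitable $\chi_j\in L^\infty$, so it is quasi-periodic. Let
$\rho^\infty=\int S^\infty dv$. Outside one null set of values of $v$, the smooth function
\eqref{rank} satisfies
\[
(\p_t+v\p_x)S^\infty=[\rho^\infty,S^\infty]\qquad\text{for all }(t,x).
\]
Since the $f_j$ are linearly independent, we can choose $z_1,\dots,z_n$ outside this null set
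with $\det\big(f_j(z_a)\big)\ne0$. Then there are real numbers $c_a$ such that
$\sum_ac_af_j(z_a)=\int f_j\,dv$ for all $j$. Put
\[
S^a(t,x)=c_a\,S^\infty(t,x,z_a).
\]
We have $\sum_aS^a=\rho^\infty$, so the $S^a$ solve \eqref{nsite}. The second assertion is now
the case $\chi=1$ of the first. Finally, the mean of $\rho^\infty$ is $\br$, and a
quasi-periodic function has a limit only if it is constant. So the last assertion follows
from Theorem~\ref{t:damp}.
\end{proof}

\appendix
\section{Cauchy integrals, bounded functions and factorization}

Facts (A1)--(A3) can be found in \cite{Garnett}, and (A4) in \cite{GK}. In (A2) and (A3) the
domain $\Omega$ is $\Hp$, a disc or a half-disc.

\medskip\noindent
\textbf{(A1)} \emph{Plemelj--Privalov.} Let every $v^jf$, $j\ge0$, be bounded and uniformly
$\eta$-H\"older. Then $\mathcal Cf(z)=\int f(v)(z-v)^{-1}dv$ is bounded and uniformly
$\eta$-H\"older in each closed half-plane, with norm at most $C\|(1+v^2)f\|_{C^\eta}$. Its
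jump is $\mathcal Cf(v+i0)-\mathcal Cf(v-i0)=-2\pi if(v)$. The identity
\[
\mathcal Cf(z)=\sum_{j<p}z^{-j-1}\int v^jf\,dv+z^{-p}\,\mathcal C(v^pf)(z)
\]
then gives an asymptotic expansion at $\infty$, uniform up to the real axis.

\medskip\noindent
\textbf{(A2)} A function $f\in H^\infty(\Omega)$ has nontangential boundary values almost
everywhere, and $\sup|f|$ is their essential supremum. If $f\not\equiv0$, then $\log|f|$ is
integrable with respect to harmonic measure. If a bounded sequence in $H^\infty(\Omega)$
converges pointwise in $\Omega$, then its boundary values converge weak-$*$.

\medskip\noindent
\textbf{(A3)} A finite family in $H^\infty(\Omega)$, not all of whose members vanish, has a
greatest common inner divisor. For the family of all products of one member from each of
several families, it is the product of their greatest common inner divisors. Let $X$ be
meromorphic, and let $\varphi X\in H^\infty$ for all $\varphi$ in a family whose greatest
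common inner divisor is $1$. Then $X$ is in the Smirnov class. If in addition its boundary
values are bounded by $C$, then $|X|\le C$ in $\Omega$. For matrices this is applied to the
functions $e^*Xe'$ with unit vectors $e$, $e'$.

\medskip\noindent
\textbf{(A4)} \emph{Spectral factorization.} A positive definite matrix function of class
$C^1$ on the unit circle equals $b^*b$, where $b$ and $b^{-1}$ are holomorphic in the unit disc
and continuous on its closure.

\end{document}
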